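# The Simes inequality for two-sided normal tests with correlations bounded away from zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simes test pools evidence from several hypothesis tests and underlies the Hochberg and Hommel procedures. It has long been conjectured to keep its nominal level for two-sided normal tests under every correlation matrix. Exact results have required either very few tests or a structural restriction, such as total positivity. We prove the conjecture for any number of tests under a lower bound on the absolute correlations alone. If every absolute correlation is at least 0.6, the test is valid at every level up to 0.1. If every absolute correlation is at least a constant $r>\sqrt5-2\approx0.236$, it is valid at every level below a threshold that depends only on $r$. Both results allow arbitrary weights and singular matrices. The proof compares the two-sided test with a one-sided test anchored on each statistic in turn, and shows that the conservatism of the latter outweighs the rejections it omits. We do not settle the conjecture for matrices with entries near zero.

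**Key words:** Simes inequality; two-sided tests; familywise error rate; Hommel procedure; Gaussian isoperimetry

## 1. INTRODUCTION

Investigators often examine one scientific question through several correlated tests and need a single error guarantee. The Simes test [1] rejects the joint null hypothesis when, for some $k$, the $k$th smallest of $n$ p-values is at most $k\alpha/n$. Its size is $\alpha$ for independent tests, and the assertion that the size is at most $\alpha$ is called the *Simes inequality*. This inequality justifies the Hochberg [2] and Hommel [3] procedures.

For example, consider a trial in which the treatment effect is tested in the full sample and in many large, overlapping analysis sets. The statistics are normal and strongly correlated, and the tests are two-sided. Existing results cover this setting only in special cases. For one-sided normal tests, nonnegative correlations suffice [4]. For two-sided tests, the inequality holds when $n=2$ [5, 6]. It also holds when the absolute statistics are multivariate totally positive of order two (MTP$_2$) [7, 8], which restricts the signs of the inverse correlation matrix [9]. Recently, Zhang [10] proved it for three tests under any correlation matrix at $\alpha=1/20$. It cannot be deduced from a general false discovery rate bound, because the Benjamini–Hochberg procedure can exceed its level for correlated two-sided normal tests [11].

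Here we prove the inequality for every $n$ when the correlations are bounded away from zero. To our knowledge, exact validity under such an entrywise condition was not previously known. Section 2 describes the model. Section 3 splits the contribution of each test into a gain and an excess, and Section 4 shows that the gain is the larger. Section 5 returns to the example. All proofs are in the Supplement.

## 2. MODEL AND TEST

### 2.1 Notation

Let $\varphi$, $\Phi$ and $Q=1-\Phi$ be the standard normal density, distribution function and upper tail, and let $h=\varphi/Q$. For a level $\alpha$, put
$$c=Q^{-1}(\alpha/2),\qquad q(t)=Q(t)/Q(c)\quad(t\ge c).$$
The statistics $Y_1,\dots,Y_n$ have p-values $2Q(|Y_j|)$ and fixed positive weights $w_j$ that sum to one.

### 2.2 The Simes test

The weighted Simes test rejects when
$$\sum_j w_j\,I(|Y_j|\ge t)\ge q(t)\quad\text{for some finite }t\ge c. \tag{1}$$
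For $w_j=1/n$ this is the test described in the Introduction. We write $T$ for the smallest such $t$, with $T=\infty$ if there is none.

### 2.3 Conditions

**(A1)** *Joint normality under the null.* The vector $Y$ is multivariate normal with mean zero, unit variances and correlations $\rho_{ij}$. The correlation matrix may be singular.

**(A2)** *Correlations bounded away from zero.* For some $r\in(0,1)$, we have $|\rho_{ij}|\ge r$ for all $i,j$.

**(A3)** *Level.* We have $\alpha\le0.1$, so that $c\ge1.64$.

We measure the distance between two tests by
$$a_{ij}=\left\{\frac{1-|\rho_{ij}|}{1+|\rho_{ij}|}\right\}^{1/2}.$$

## 3. DECOMPOSITION OF THE REJECTION PROBABILITY

### 3.1 Anchoring on one test

Fix an index $i$, which we call the anchor. Changing signs does not affect (1), so we may suppose that $\rho_j\equiv\rho_{ij}\ge r$ for every $j$. Write $a_j=a_{ij}$ and $s_j=(1-\rho_j^2)^{1/2}$. The residuals $W_j=Y_j-\rho_jY_i$ are independent of $Y_i$ and have standard deviations $s_j$. When $Y_i=y$, the statistics equal
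$$Y_j(y)=\rho_jy+W_j.$$
This includes $j=i$, for which $W_i=0$.

Let $T(y)$ be the value of $T$ computed from the $Y_j(y)$. Define its one-sided counterpart by
$$T^+(y)=\min\Big\{t\ge c:\ \sum_jw_jI\{Y_j(y)\ge t\}\ge q(t)\Big\}.$$
Then $T(y)\le T^+(y)$, and $T^+$ is nonincreasing in $y$. The set $\{y:T^+(y)\le y\}$ is a half-line $[\tau,\infty)$, where $\tau\ge c$ depends on $W$.

Let $\mu(dy)=\varphi(y)\,dy/Q(c)$ be the standard normal law conditioned on $[c,\infty)$. We define the *gain* and the *excess* of the anchor by
$$G_i=\int_\tau^\infty\left\{\frac1{q(\tau)}-\frac1{q(T^+(y))}\right\}\mu(dy),\qquad A_i=\int_c^\tau\frac{I\{T(y)\le y\}}{q(T(y))}\,\mu(dy).$$
Both integrands are nonnegative.

**Lemma 1.** *Under A1 and A2,*
$$\Pr[\text{reject}]\le\alpha\sum_iw_i\{1-\mathrm E[G_i]+\mathrm E[A_i]\}.$$

Apart from the term $A_i$, this is the usual argument for positively dependent one-sided tests [4], in which the gain is discarded. We retain the gain and use it to pay for the excess.

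### 3.2 The excess

An excess occurs only when some statistics are significant in the direction opposite to the anchor. One such statistic among many can trigger a rejection, so a union bound would grow with $n$. The next result avoids this: if the opposing statistics carry little weight, a small increase in the anchor makes them unnecessary.

**Lemma 2.** *Under A1–A3, with $C(r)=4+2/r+1/(4r^2)$,*
$$\mathrm E[A_i]\le C(r)\sum_{j:\,a_j>0}w_j\,\frac{a_j\,\varphi(c/a_j)}{c\,(1-a_j^2)}.$$

## 4. ERROR CONTROL

### 4.1 Conventional levels

We first bound the gain using only the pairwise laws of the anchor and each other statistic.

**Lemma 3.** *Under A1–A3 with $r=3/5$,*
$$\mathrm E[G_i]\ge0.15\,e^{-8c^2/9}\sum_jw_ja_j.$$

Lemmas 2 and 3 are both linear in the weights, so they can be compared term by term.

**Theorem 1.** *Suppose A1 holds, $|\rho_{ij}|\ge0.6$ for all $i,j$, and $\alpha\le0.1$. For every $n$ and every choice of weights,*
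$$\Pr[\text{reject}]\le\alpha\Big\{1-0.015\,e^{-8c^2/9}\sum_{i,j}w_iw_ja_{ij}\Big\}\le\alpha.$$
*The rejection probability equals $\alpha$ if and only if all $|\rho_{ij}|=1$.*

The theorem is not a consequence of total positivity. For instance, take $\rho_{12}=\rho_{13}=0.85$ and $\rho_{23}=0.6$. The three partial correlations have a negative product. By the criterion in [9], no vector containing this triple has MTP$_2$ absolute values.

### 4.2 Weaker correlations at small levels

For smaller $r$ we also use the joint normality of the residuals. A small gain forces $\tau$ to be nearly constant. Statistics lying just below that constant then produce a gain of their own.

**Lemma 4.** *Suppose A1 and A2 hold and $c\ge3$. Let $m$ be a median of $\tau$. There is a constant $K$, depending only on $r$, such that*

**(a)** $\mathrm E|\tau-m|\le(16/r)\,\mathrm E[G_i]$;

**(b)** $\sum_jw_ja_j\varphi(a_jm)\le Km^2\,\mathrm E[G_i]$.

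**Theorem 2.** *For every $r\in(\sqrt5-2,1)$ there is $\alpha_0(r)>0$ with the following property. Under A1 and A2, $\Pr[\text{reject}]\le\alpha$ for every $\alpha\le\alpha_0(r)$, every $n$ and every choice of weights.*

The threshold does not depend on $n$. The theorem includes matrices that no change of signs makes nonnegative, such as three statistics with common correlation $-0.3$.

### 4.3 Familywise error

**Corollary 1.** *Suppose the statistics for the true null hypotheses, together with $\alpha$, satisfy the conditions of Theorem 1 or Theorem 2. Then the Hommel and Hochberg procedures have familywise error rate at most $\alpha$, whatever the joint law of the remaining statistics.*

## 5. APPLICATION TO OVERLAPPING ANALYSIS SETS

Let $Z_1,\dots,Z_N$ be independent standard normal contributions under the null, and let $Y_j=|S_j|^{-1/2}\sum_{k\in S_j}Z_k$ for prespecified sets $S_j$. Suppose each set contains at least a fraction $5/7$ of the sample. With $x_j=|S_j|/N$,
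$$\rho_{ij}=\frac{|S_i\cap S_j|}{\sqrt{|S_i||S_j|}}\ge\frac{x_i+x_j-1}{\sqrt{x_ix_j}}\ge\frac35.$$
The last step holds because the middle expression is increasing in each argument. Theorem 1 therefore applies to any number of such analyses, however the sets overlap.

## 6. DISCUSSION

We have proved the two-sided Simes inequality, with no error term and for any number of tests, under a lower bound on the absolute correlations. At conventional levels the bound is 0.6, and at sufficiently small levels any bound above $\sqrt5-2$ will do. The condition can be checked without knowing the correlation matrix exactly.

The general conjecture remains open. As the correlations approach zero, the gain vanishes but our bound on the excess does not, so that case needs a cancellation that we have not established. The constants 0.6 and $\sqrt5-2$ come from the proofs and are unlikely to be sharp. We have not computed $\alpha_0(r)$, and we do not treat estimated variances.

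## SUPPLEMENT

We fix the anchor and write $G=G_i$, $A=A_i$ and $u=q(\tau)$. The *weight* of a set of indices is the sum of its $w_j$.

### S1. Standard facts

**(F1)** For $v>0$, we have $0<h'(v)<1$ and $\{3v+(v^2+8)^{1/2}\}/4<h(v)<v+1/v$ [12, 13]. Since $h'=h(h-v)$, the ratio $h(v)/v$ is decreasing. Also $h(0)>0.79$, and $h(t)>2.047$ and $t\,h(t)>3$ for $t\ge1.64$. We repeatedly use $(\log q)'=-h$.

**(F2)** If $(U_1,U_2)$ is standard bivariate normal with correlation $\rho$, and $a=\{(1-\rho)/(1+\rho)\}^{1/2}$, then [14]
$$\Pr[U_1\ge c,\ U_2<c]=\frac1\pi\int_0^a\frac{e^{-c^2(1+x^2)/2}}{1+x^2}\,dx.$$

**(F3)** If a Borel set has standard Gaussian measure $x$, its closed $\varepsilon$-neighborhood has measure at least $\Phi\{\Phi^{-1}(x)+\varepsilon\}$ [15, 16].

### S2. Proof of Lemma 1

The left side of (1) is nonincreasing and upper semicontinuous in $t$. Hence the minimum $T$ is attained whenever the test rejects.

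*The weight at the threshold equals $q(T)$.* It is at least $q(T)$ by definition. If $T>c$, it is less than $q(t)$ for every $t\in[c,T)$, and hence at most $q(T)$. If $T=c$, it is at most $1=q(c)$. The same argument applies to $T^+(y)$.

The set $\{y:T^+(y)\le y\}$ is closed by upper semicontinuity, and it is an upper set because $T^+$ is nonincreasing. It contains every $y$ with $q(y)\le w_i$. Thus $\tau$ is well defined and bounded.

The identity for the weight gives
$$I(\text{reject})=\sum_iw_i\,\frac{I(|Y_i|\ge T)}{q(T)}.$$
By the symmetry $Y\mapsto-Y$ and the independence of $W$ and $Y_i$, the $i$th fraction has expectation
$$\alpha\,\mathrm E\int_c^\infty\frac{I\{T(y)\le y\}}{q(T(y))}\,\mu(dy).$$
The integral over $[c,\tau)$ is $A$. For $y\ge\tau$ we have $T(y)\le T^+(y)\le\tau$, and $\mu[\tau,\infty)=u$. So the integral over $[\tau,\infty)$ is at most $1-G$. ∎

### S3. Proof of Lemma 2

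Put $V_j=-W_j/(1+\rho_j)$, which is $N(0,a_j^2)$, and
$$\Theta=\sum_jw_j\,\frac{I(V_j\ge c)}{q(V_j)}.$$
We show that $A\le C(r)\Theta$ for every value of $W$.

Consider $y\in[c,\tau)$ with $t=T(y)\le y$. The indices with $|Y_j(y)|\ge t$ have weight $q(t)$. Let $\theta q(t)$ be the weight of those with $Y_j(y)\le-t$. Each of the latter satisfies $-W_j\ge t+\rho_jy\ge(1+\rho_j)t$, so $V_j\ge t$. Consequently
$$\theta q(t)\le\sum_jw_jI(V_j\ge t)\le q(t)\Theta. \tag{2}$$

*Step 1: values of $y$ with $\theta>1/2$.* By (2) and $t\le y$,
$$\frac1{q(t)}\le\frac2{q(t)^2}\sum_jw_jI(V_j\ge t)\le2\sum_j\frac{w_jI(V_j\ge c)}{\max\{q(y),q(V_j)\}^2}.$$
Under $\mu$, the variable $q(y)$ is uniform on $(0,1)$, and $\int_0^1\max(x,v)^{-2}dx\le2/v$. These values of $y$ therefore contribute at most $4\Theta$ to $A$.

*Step 2: values of $y$ with $\theta\le1/2$.* Define $t'\ge t$ by $q(t')=(1-\theta)q(t)$, and put $y'=y+(t'-t)/r\ge t'$. The indices with $Y_j(y)\ge t$ have weight $q(t')$ and satisfy $Y_j(y')\ge t'$. Hence $T^+(y')\le t'\le y'$, so $\tau\le y'$.

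Moreover, $h(t)(t'-t)\le-\log(1-\theta)\le(2\log2)\theta$. Using $\theta\le\Theta$ from (2), we obtain
$$d\equiv\tau-y\le\frac b{h(t)},\qquad b=\frac{2\log2}r\min(\Theta,1/2). \tag{3}$$

With respect to $dy$, the integrand of $A$ is $\varphi(y)/Q(t)$. It is at most $h(y)$, and hence at most $H\equiv h(\tau)$.

For a second bound, put $\beta=1/(6r)$. By (3) and F1, $d/h(t)\le\beta$. Since $h'<1$,
$$H\le h(t)+(y-t)+d\le(1+\beta)\,h(t)\,e^{(y-t)/h(t)}.$$
Using $t\,h(t)>3$ and then (3),
$$\frac{\varphi(y)}{Q(t)}\le h(t)e^{-t(y-t)}\le h(t)e^{-3(y-t)/h(t)}\le\frac{(1+\beta)^3h(t)^4}{H^3}\le\frac{(1+\beta)^3b^4}{H^3d^4}.$$
Integrating the smaller of the two bounds over $d>0$ gives
$$\tfrac43\,b\,(1+\beta)^{3/4}\le\frac{8\log2}{3r}\Big(1+\frac1{8r}\Big)\Theta\le\Big(\frac2r+\frac1{4r^2}\Big)\Theta.$$
Together with Step 1, this proves $A\le C(r)\Theta$.

*Step 3: the expectation of $\Theta$.* Indices with $a_j=0$ contribute nothing. For $v\ge c$, F1 gives $1/q(v)\le(v/c)\varphi(c)/\varphi(v)$. For $V\sim N(0,a^2)$ with $0<a<1$, it follows that
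$$\mathrm E\left[\frac{I(V\ge c)}{q(V)}\right]\le\frac{\varphi(c)}{ac}\int_c^\infty v\,e^{-(a^{-2}-1)v^2/2}\,dv=\frac{a\,\varphi(c/a)}{c(1-a^2)}.\qquad∎$$

### S4. Proof of Lemma 3

Here $r=3/5$, so $a_j\le1/2$. Call $j$ *far* if $W_j<-(\rho_j/r-1)c$. Let $F$ be the weight of the far indices and put $B=1-F$. The anchor is not far, so $B>0$.

*Step 1: a pathwise bound on the gain.* Define $t_B\ge c$ by $q(t_B)=B$. If $y\ge t_B/r$ and $j$ is not far, then
$$Y_j(y)\ge t_B+(\rho_j/r-1)(t_B-c)\ge t_B.$$
Thus $T^+(y)\le t_B$ for all such $y$, and $\tau\le t_B/r$. It follows that
$$G\ge q(t_B/r)\,(1/u-1/B)_+.$$

By F1, $h(v/r)/r\le h(v)/r^2$. Integrating from $c$ to $t_B$ and using $1/r^2<3$ gives $q(t_B/r)\ge q(c/r)B^3$. Therefore
$$\frac G{q(c/r)}\ge\frac{B^3}u-B^2\ge2B^{3/2}-u-B^2=B-u-B(1-\sqrt B)^2,$$
where the second inequality is the arithmetic–geometric mean inequality.

For $x\in[0,1]$ we have $x^2(1-x)\le(1+x)/10$. Indeed, the left side is at most $x/4$, which suffices for $x\le2/3$, and at most $4/27$, which suffices for $x\ge2/3$. Taking $x=\sqrt B$ gives $B(1-\sqrt B)^2\le F/10$. Hence
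$$G\ge q(c/r)\,(1-u-1.1F). \tag{4}$$

*Step 2: a pathwise bound on $u$.* Put $y_j=\max\{c,(c-W_j)/\rho_j\}$ and $t=T^+(\tau)\le\tau$. The set $J=\{j:Y_j(\tau)\ge t\}$ has weight $q(t)$.

For $j\in J$, both $\tau\ge t$ and $\tau\ge(t-W_j)/\rho_j$ hold, so $\tau\ge y_j+(t-c)$. Because $h$ is increasing, this implies $u\le q(y_j)q(t)$. Multiplying by $w_j/q(t)$ and summing over $J$ gives
$$u\le\sum_jw_j\,q(y_j).$$
Now $\mathrm E[q(y_j)]=\Pr[Y_j\ge c\mid Y_i\ge c]$. Therefore
$$\mathrm E[1-u]\ge\sum_jw_j\Pr[Y_j<c\mid Y_i\ge c]. \tag{5}$$

*Step 3: the pairwise probabilities.* Indices with $a_j=0$ are never far and contribute zero to (5). Fix $j$ with $a=a_j\in(0,1/2]$, and put $\ell=(c^2+2)^{1/2}>2.16$. From F2 and $1/(1+x^2)\ge e^{-x^2}$,
$$\Pr[Y_j<c\mid Y_i\ge c]\ge\frac{h(c)}\ell\,\{2\Phi(a\ell)-1\}.$$

For $c\ge1.64$ we have $c(c^2+8)^{1/2}\ge c^2+2.6$. Squaring the lower bound in F1 then gives $h(c)^2\ge c^2+1.475$, so $h(c)/\ell\ge0.94$. By concavity,
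$$2\Phi(a\ell)-1\ge2a\{2\Phi(1.08)-1\}\ge1.439a.$$
Thus $\Pr[Y_j<c\mid Y_i\ge c]\ge1.35a$.

Next, $\rho_j=(1-a^2)/(1+a^2)$ and $s_j=2a/(1+a^2)$. With $v=2a\in(0,1]$,
$$\Pr[j\text{ is far}]=Q(x),\qquad x=\frac{2c}3\Big(\frac1v-v\Big).$$
Since $1/v-v\ge2\log(1/v)$, we have $0.79x\ge\log(1/v)$. By F1, $Q(x)\le\frac12e^{-0.79x}\le v/2=a$.

*Step 4: conclusion.* Taking expectations in (4), and using (5) and Step 3, gives
$$\mathrm E[G]\ge0.25\,q(5c/3)\sum_jw_ja_j.$$
Finally, F1 gives $q(5c/3)\ge\frac35\varphi(5c/3)/\varphi(c)=\frac35e^{-8c^2/9}$. ∎

### S5. Proof of Theorem 1

We have $C(3/5)<8.1$ and $a_j\le1/2$. Lemma 2 gives
$$\mathrm E[A]\le8.1\cdot\frac43\cdot\frac{\varphi(2c)}c\sum_jw_ja_j\le\frac{4.31}{c\,e^{10c^2/9}}\;e^{-8c^2/9}\sum_jw_ja_j.$$
For $c\ge1.64$, we have $c\,e^{10c^2/9}>32.5$, so the fraction is less than $0.133$. By Lemma 3,
$$\mathrm E[G]-\mathrm E[A]\ge0.017\,e^{-8c^2/9}\sum_jw_ja_j.$$
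Lemma 1 now yields the stated bound, which is strictly below $\alpha$ unless all $a_{ij}=0$. If all $a_{ij}=0$, the p-values coincide and the size is $\alpha$. ∎

### S6. Proof of Lemma 4

**(a)** Put $X(t)=\Pr[\tau\le t]=\Pr[T^+(t)\le t]$. We have $(1/q)'=h/q$, and for $y\ge t$,
$$I\{T^+(y)\le t<\tau\le y\}=I\{T^+(y)\le t\}-I(\tau\le t).$$
Tonelli's theorem therefore gives
$$\mathrm E[G]=\int_c^\infty\frac{h(t)}{q(t)}\int_t^\infty\big\{\Pr[T^+(y)\le t]-X(t)\big\}\,\mu(dy)\,dt. \tag{6}$$

Write $W$ as a linear function of a standard Gaussian vector $Z$. Each $W_j$ is $1$-Lipschitz in $Z$. If $Z$ moves by at most $r(y-t)$ while the anchor increases from $t$ to $y$, none of the statistics decreases. By F3,
$$\Pr[T^+(y)\le t]\ge\Phi\{\Phi^{-1}(X(t))+r(y-t)\}.$$

By F1, $\varphi\ge0.79\,\Phi(1-\Phi)$, so the logit of $\Phi$ has slope at least $0.79$. Hence, for $0\le\varepsilon\le1$,
$$\Phi\{\Phi^{-1}(x)+\varepsilon\}-x\ge x(1-x)(1-e^{-0.79\varepsilon})\ge x(1-x)\,\varepsilon/2.$$

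In (6), restrict the inner integral to $y\ge t+1/h(t)$ and take $\varepsilon=r/h(t)$. Since $h'<1$, this range has $\mu$-measure at least $q(t)\exp[-1-1/\{2h(t)^2\}]\ge q(t)/4$. We conclude that
$$\mathrm E[G]\ge\frac r8\int_c^\infty X(1-X)\,dt\ge\frac r{16}\int_c^\infty\min(X,1-X)\,dt=\frac r{16}\,\mathrm E|\tau-m|.$$

**(b)** Note that $m\ge c\ge3$. Consider only indices with $s_j>0$. Put $d_j=s_j/m$ and
$$E_j=\{2d_j\le m-Y_j(m)\le3d_j\}.$$
This event places the standard normal variable $W_j/s_j$ in $[a_jm-3/m,\ a_jm-2/m]$. Hence
$$\Pr[E_j]\ge m^{-1}\varphi(a_jm)\,e^{-9/(2m^2)}\ge\frac{\varphi(a_jm)}{2m}. \tag{7}$$

Put $\Delta=\tau-T^+(\tau)\ge0$. Let $D$ be the weight of the set $J$ of indices for which $E_j$ occurs, $d_j>|\tau-m|$ and $d_j\ge\Delta$. Since $d_j\le1$ and the weights sum to one,
$$\sum_jw_jd_jI(E_j)\le|\tau-m|+\min(1,\Delta)+D. \tag{8}$$
Part (a) bounds the expectation of the first term. We bound the other two by multiples of $G$.

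Because $T^+$ is nonincreasing and $h(c)\ge1$,
$$G\ge1-\frac u{q(T^+(\tau))}\ge1-e^{-\Delta}\ge\tfrac12\min(1,\Delta).$$

For $j\in J$,
$$\tau-Y_j(\tau)=m-Y_j(m)+(1-\rho_j)(\tau-m)\in(d_j,4d_j).$$
Thus $Y_j(\tau)<T^+(\tau)$, whereas $Y_j(y)\ge\tau$ for every $y\ge\tau+\eta$, where $\eta=4/(rm)$. For such $y$, the indices with $Y_j(y)\ge T^+(\tau)$ have weight at least $q(T^+(\tau))+D\ge u+D$. By the identity for the weight in S2, $q(T^+(y))\ge u+D$. Since also $q(T^+(y))\le1$, the integrand of $G$ is at least $D/u$ on this range. Hence
$$G\ge D\,\frac{q(\tau+\eta)}{q(\tau)}.$$

If $D>0$, then $\tau\le m+1$. By F1, the last ratio is then at least $\exp\{-\eta(m+2+\eta)\}$. As $m\ge3$, this is bounded below by a positive constant depending only on $r$.

Take expectations in (8), and use (7) and $s_j\ge a_j$. This proves (b). ∎

### S7. Proof of Theorem 2

Let $a=\{(1-r)/(1+r)\}^{1/2}$, so that $a_j\le a$. The condition $r>\sqrt5-2$ is equivalent to $a^4<1-a^2$. We may therefore fix $\lambda>1$, depending only on $r$, with
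$$\frac1{1-a^2}<\lambda^2<\frac1{a^4}.$$
Equivalently, $\lambda^2-1>a^2\lambda^2$ and $a\lambda<1/a$.

Below, "large $c$" means that $c$ exceeds a constant depending only on $r$, which we take to be at least 3. By Lemma 2,
$$\mathrm E[A]\le\frac{C(r)\,\varphi(c/a)}{c\,(1-a^2)}\sum_jw_ja_j. \tag{9}$$
By Lemma 1, it suffices to show that $\mathrm E[A]\le\mathrm E[G]$ for every anchor when $c$ is large.

*Case 1: $m\le\lambda c+1$.* Lemma 4(b) gives
$$\mathrm E[G]\ge\frac{\varphi\{a(\lambda c+1)\}}{K(\lambda c+1)^2}\sum_jw_ja_j.$$
Because $a\lambda<1/a$, this is at least the right side of (9) for large $c$.

*Case 2: $m>\lambda c+1$.* If $\tau>t\ge c$, the indices with $Y_j(t)\ge t$ have weight less than $q(t)$. Therefore
$$\sum_jw_jI\{Y_j(t)\ge t\}\le q(t)+I(\tau\le t).$$
Each indicator on the left has expectation at least $Q(at)$. It follows that $\Pr[\tau\le t]\ge Q(at)-q(t)$.

Take $t=\lambda c$. Since $\lambda^2-1>a^2\lambda^2$, for large $c$ we have
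$$q(\lambda c)\le e^{-(\lambda^2-1)c^2/2}\le\tfrac12Q(a\lambda c).$$
By Lemma 4(a) and $m>\lambda c+1$,
$$\mathrm E[G]\ge\frac r{16}\Pr[\tau\le\lambda c]\ge\frac r{32}\,Q(a\lambda c).$$
Because $a\lambda<1/a$ and $\sum_jw_ja_j\le1$, this is again at least the right side of (9) for large $c$.

In both cases the required size of $c$ depends only on $r$. ∎

### S8. Proof of Corollary 1

Hommel's procedure is the closed testing procedure with equally weighted Simes tests as its local tests, and every rejection by Hochberg's procedure is also a rejection by Hommel's [2, 3]. A false rejection therefore requires the Simes test to reject the intersection of the true null hypotheses. By Theorem 1 or Theorem 2, applied to the statistics for those hypotheses, this has probability at most $\alpha$. ∎
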